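\documentclass{amsart}
\usepackage{amssymb, mathrsfs, amsthm, amsmath}

\title[Ingram's lower bound for Drinfeld modules]{A short proof of Ingram's lower bound for canonical heights on Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Disc}{\mathscr{D}}
\newcommand{\hnv}{h_{\mathrm{nv}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
Ingram proved that a rational point on a Drinfeld module $\phi$ over a global function field $L$ is either torsion of bounded order, or satisfies
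\[\hat{h}_\phi(x)\geq \epsilon \max\{h(j_\phi), \deg(\Disc_{\phi/L})\},\]
where $\epsilon>0$ depends on $\phi$ only through its rank and the number $s$ of places at which its reduction is not potentially good. We give a short proof, which consists of one dimension count over $\FF_q$ and the product formula. The resulting $\epsilon$ is explicit, and $\log(1/\epsilon)$ is linear in $s$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $K$ be the function field of a curve over $\FF_q$, let $A\subseteq K$ be the ring of functions with no pole outside a fixed place $\infty$, and let $L/K$ be a finite extension. A Drinfeld $A$-module $\phi/L$ of rank $r$ turns $L$ into an $A$-module $\phi(L)$, on which Denis \cite{denis} constructed a canonical height $\hat{h}_\phi$. This height is zero on torsion points and positive elsewhere. In analogy with Lang's conjecture for elliptic curves, one expects its least positive value to grow with the height of the $j$-invariant $j_\phi$ and with the degree of the minimal discriminant $\Disc_{\phi/L}$.

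Ingram \cite[Theorem~1.1]{ingram} confirmed this for modules with a bounded number of places of \emph{persistently bad} reduction, meaning reduction which is not potentially good. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[Ingram \cite{ingram}]\label{th:main}
Given $r, s\geq 1$, one can find $\epsilon>0$ and a non-zero ideal $\mathfrak{a}\subseteq A$ with the following property. If $\phi/L$ has rank $r$ and has persistently bad reduction at no more than $s$ places, then each $x\in\phi(L)$ outside $\phi[\mathfrak{a}]$ satisfies
\[\hat{h}_\phi(x)\geq \epsilon \max\{h(j_\phi), \deg(\Disc_{\phi/L})\}.\]
\end{theorem}

The reduction at a place above $\infty$ is never potentially good, and we include these places in the count. Our $\epsilon$ and $\mathfrak{a}$ are then independent of $L$. To count only finite places, replace $s$ by $s+[L:K]$ throughout. The constants are explicit: for $A=\FF_q[T]$ and $q^r\geq 3$, for instance, one may take
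\[\epsilon=\tfrac{1}{4}\,q^{-r(rs+1)},\]
with $\mathfrak{a}$ generated by the product of the non-zero polynomials of degree at most $rs$. The argument also gives Ghioca's bound on torsion \cite{ghioca}, in the following form.

\begin{corollary}\label{cor:torsion}
For $\phi/L$ as in Theorem~\ref{th:main}, and any $T\in A$ with $|T|_\infty^r\geq 3$, we have $\#\phi^{\mathrm{Tors}}(L)\leq |T|_\infty^{rs}$.
\end{corollary}

For large $s$, Benedetto's bound of $O(s\log s)$ on the number of rational preperiodic points of a polynomial \cite{benedetto} is much stronger than this.

The idea of the proof is to use a multiple $y=\phi_a(x)$ of the given point as a change of coordinate. The coefficients of $y^{-1}\phi_Ty$ are the monomials of $\phi_T(y)$, divided by $y$. Barring cancellation, these monomials are no larger than $\phi_T(y)$ itself, which is controlled by its canonical height together with the escape radii of $\phi_T$. The escape radii account for at most half of the height of $y^{-1}\phi_Ty$, so the canonical height must account for the other half. Harmful cancellation occurs only at places of persistently bad reduction, and at each of these it is excluded by $r\deg(T)$ linear conditions on $a$. Thus a point of small height produces a model of $\phi$ with coefficients of small height, and the height of any model bounds both $h(j_\phi)$ and $\deg(\Disc_{\phi/L})$.

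For comparison, the proof in \cite{ingram} works with two local height functions. It uses a chain of truncated ideals to sort the bad places according to whether the multiples of $x$ escape there, and an iterated pigeonhole argument at those where they do not. The discriminant requires a separate estimate at places of potentially good reduction. The outcome is an inequality with an additive error, which is removed by means of the Riemann--Roch Theorem and a Northcott property. None of these steps is needed here, and we use no result of \cite{ingram}. Avoiding the truncated ideals is also what reduces the bound on $1/\epsilon$ from doubly exponential to exponential in $s$.

Several of our ingredients come from earlier work. The strategy of applying the pigeonhole principle at the bad places, and then summing over all places, goes back to Silverman \cite{silverman}. Ghioca \cite{ghioca} applied it to $\FF_q$-linear combinations of $x, \phi_T(x), \phi_{T^2}(x), \ldots$, and the study of cancellation among the monomials of $\phi_T$ is central both there and in \cite{ingram}. Over number fields, the strategy was used by Ingram \cite{unicritical} for $z^d+c$, and by Looper \cite{looper} for general polynomials (see also Yap \cite{yap} for rational maps). Looper, too, bounds the height of the coefficients of a conjugate; she uses a normal form over an extension field and preimages under the third iterate, and her inequality has an additive constant and no discriminant term. Finally, Lemma~\ref{lem:local} is an additive version of the fact that the preimage of a non-archimedean disk under a polynomial of degree $d$ is a union of at most $d$ disks \cite[Lemma~2.7]{benedetto}. The simplification comes from letting the radius of that disk depend on $x$, which removes the distinction between escaping and non-escaping points, and from estimating the model $y^{-1}\phi y$ in place of the two invariants.

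Section~\ref{sec:prelims} contains the definitions, and compares the two invariants with the height of a model. Section~\ref{sec:local} contains the one local lemma that we need, and Section~\ref{sec:global} the proofs of Theorem~\ref{th:main} and Corollary~\ref{cor:torsion}.


\section{Notation and preliminaries}
\label{sec:prelims}

\subsection{Drinfeld modules}
For non-zero $a\in A$, write $|a|_\infty=\#(A/aA)=q^{\deg(a)}$. A \emph{Drinfeld module} $\phi/L$ of rank $r\geq 1$ is an $\FF_q$-algebra homomorphism $a\mapsto\phi_a$ from $A$ to the ring of $\FF_q$-linear polynomials over $L$ under composition, such that $\phi_a(z)$ has linear term $az$ and degree $|a|_\infty^r$ for $a\neq 0$. The points killed by an ideal $\mathfrak{a}$ form the submodule $\phi[\mathfrak{a}]$. For a polynomial $f$ and a scalar $\alpha\neq 0$, we write $\alpha^{-1}f\alpha$ for the polynomial $\alpha^{-1}f(\alpha z)$. The \emph{models} of $\phi$ over a field $E\supseteq L$ are the Drinfeld modules $\alpha^{-1}\phi\alpha$ with $\alpha\in E^*$.

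Fix non-constant generators $T_1, \ldots, T_m$ of the $\FF_q$-algebra $A$, on which our constants may depend, and write
\[\phi_{T_i}(z)=\sum_{j=0}^{r\deg(T_i)}a_{i, j}z^{q^j}.\]
Following \cite{ingram}, the \emph{$j$-invariant} $j_\phi$ is the point of weighted projective space whose coordinates are the $a_{i, j}$ with $j\geq 1$, the weight of $a_{i,j}$ being $q^j-1$.

\subsection{Heights and valuations}
Let $M_L$ be the set of places of $L$, and $M_L^0$ the set of \emph{finite} places, those not above $\infty$. We take logarithms to the base $q$ and set $\log|x|_v=-v(x)\deg(v)$, so that the product formula reads $\sum_{v\in M_L}\log|x|_v=0$ for $x\in L^*$. Let $L_v$ be the completion of $L$ at $v$, and $\CC_v$ the completion of an algebraic closure of $L_v$. The module $\phi$ has \emph{potentially good reduction} at $v$ if it has a model $\psi$ over $\CC_v$ such that each $\psi_a$, for $a\neq 0$, has integral coefficients and unit leading coefficient.

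The Weil height of $x\in L$ is $h(x)=\sum_{v}\log^+|x|_v$, where $\log^+u=\log\max\{1, u\}$, and the height of a polynomial $f$ with coefficients $a_0, \ldots, a_R\in L$ is
\[h(f)=\sum_{v\in M_L}\log\max\{1, |a_0|_v, \ldots, |a_R|_v\}.\]
We also set
\[h(j_\phi)=\sum_{v\in M_L}\max_{i,\, j\geq 1}\frac{\log|a_{i, j}|_v}{q^j-1}
\qquad\text{and}\qquad
\hnv(\phi)=\sum_{v\in M_L}\max_{i, j}\log^+|a_{i, j}|_v.\]
By the product formula, $h(j_\phi)$ is the same for all models over $L$. The \emph{naive height} $\hnv(\phi)$ depends on the model.

All that we use about the canonical height is the pair of properties which characterize it \cite{denis}: for each $\phi/L$,
\begin{equation}\label{eq:denis}
\hat{h}_\phi-h\text{ is bounded on }L,\qquad\text{and}\qquad \hat{h}_\phi(\phi_a(x))=|a|_\infty^r\hat{h}_\phi(x)
\end{equation}
for all $x\in L$ and all non-zero $a\in A$.

\subsection{The minimal discriminant}
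If $\phi_{T_1}(z)$ has leading term $\Delta z^d$, put
\[c_v(\phi)=-\frac{\log|\Delta|_v}{d-1}.\]
(Any non-constant element of $A$ would give the same value as $T_1$, since the $\phi_a$ commute.) For $v\in M_L^0$, let $\Disc_{\phi, v}$ be the least value of $c_v(\psi)$ over the models $\psi$ of $\phi$ over $L_v$ for which every $\psi_a$ has integral coefficients. These numbers are the local components of the \emph{minimal discriminant} of \cite{ingram}, whose degree is
\[\deg(\Disc_{\phi/L})=\sum_{v\in M_L^0}\Disc_{\phi, v}.\]

\begin{lemma}\label{lem:model}
If $\psi$ is any model of $\phi$ over $L$, then
\[\max\{h(j_\phi), \deg(\Disc_{\phi/L})\}\leq \hnv(\psi).\]
\end{lemma}

\begin{proof}
The left side does not depend on the model, so we may take $\psi=\phi$. The inequality $h(j_\phi)\leq\hnv(\phi)$ holds term by term.

For each $v\in M_L$, let $\alpha_v$ be an element of largest $v$-adic absolute value among $1$ and the $a_{i, j}$. If $v$ is finite, then the model $\alpha_v\phi\alpha_v^{-1}$ is integral, since the generators $T_i$ act with coefficients $T_i$ and $a_{i, j}\alpha_v^{1-q^j}$, for $j\geq 1$. Hence
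\[\Disc_{\phi, v}\leq c_v(\alpha_v\phi\alpha_v^{-1})=c_v(\phi)+\log|\alpha_v|_v.\]
The right side is non-negative at the infinite places as well, because $|\alpha_v|_v\geq\max\{1, |\Delta|_v\}$. So $\deg(\Disc_{\phi/L})$ is at most its sum over all $v\in M_L$, and by the product formula this sum is $\hnv(\phi)$.
\end{proof}


\section{Additive polynomials over local fields}
\label{sec:local}

In this section we fix a place $v$, write $|\cdot|$ for $|\cdot|_v$, and consider a polynomial
\[f(z)=a_0z+a_1z^q+\cdots+a_Rz^{q^R}\in\CC_v[z]\]
of degree $d=q^R\geq 2$, with leading coefficient $\Delta=a_R$.

\begin{definition}
The \emph{escape radius} of $f$ is
\[\rho_v(f)=\max_{0\leq i<R}\left\{|1/\Delta|^{1/(d-1)},\ |a_i/\Delta|^{1/(d-q^i)}\right\},\]
and for $y\in\CC_v$ we set
\[\mu_v(f, y)=\max\left\{|y|, |a_0y|, |a_1y^q|, \ldots, |a_Ry^{q^R}|\right\}.\]
\end{definition}

The condition $|y|>\rho_v(f)$ says exactly that the last entry in the second maximum is strictly larger than the others. Therefore
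\begin{equation}\label{eq:escape}
|y|>\rho_v(f)\quad\Longrightarrow\quad |f(y)|=|\Delta y^d|=\mu_v(f, y).
\end{equation}
Since $\alpha^{-1}f\alpha$ has coefficients $a_i\alpha^{q^i-1}$, the two quantities scale in the same way under a change of coordinate:
\begin{equation}\label{eq:scaling}
\rho_v(\alpha^{-1}f\alpha)=\frac{\rho_v(f)}{|\alpha|},\qquad \mu_v(\alpha^{-1}f\alpha, y/\alpha)=\frac{\mu_v(f, y)}{|\alpha|}.
\end{equation}

The next lemma says that $R$ linear conditions suffice to turn a bound on $f(y)$ into a bound on each of its monomials.

\begin{lemma}\label{lem:local}
Let $C\geq\rho_v(f)$, and consider the $\FF_q$-vector spaces
\[U=\{y\in\CC_v:|f(y)|\leq C\}\supseteq U^0=\{y\in\CC_v:\mu_v(f, y)\leq C\}.\]
\begin{enumerate}
\item We have $\dim_{\FF_q}U/U^0\leq R$.
\item If $\alpha^{-1}f\alpha$ has integral coefficients and unit leading coefficient for some $\alpha\in\CC_v^*$, then $U=U^0$.
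\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel of $f$ has dimension at most $R$, so it is enough to show that $U\subseteq U^0+\ker f$. Let $y\in U$ with $f(y)\neq 0$, factor
\[1-\frac{f(z)}{f(y)}=\prod_{k=1}^d\left(1-\frac{z}{w_k}\right),\]
and let $w$ be one of the $w_k$ of least absolute value. Comparing coefficients of $z^{q^i}$ gives $|a_i/f(y)|\leq|w|^{-q^i}$, and so $|a_iw^{q^i}|\leq|f(y)|\leq C$ for all $i$. Since $f(w)=f(y)$, we also have $|w|\leq\max\{\rho_v(f), |f(w)|\}\leq C$ by \eqref{eq:escape}. Thus $w\in U^0$ and $y-w\in\ker f$.

(2) By \eqref{eq:scaling} we may assume that $\alpha=1$, so that $\rho_v(f)=1$. Let $y\in U$. If $|y|\leq 1$, then $\mu_v(f, y)\leq 1\leq C$. Otherwise $\mu_v(f, y)=|f(y)|\leq C$ by \eqref{eq:escape}.
\end{proof}


\section{Drinfeld modules over global fields}
\label{sec:global}

We now sum over all places, measuring sizes at $v$ relative to the escape radius. The first lemma is a standard consequence of the theory of local heights \cite{poonen}, but it follows just as quickly from \eqref{eq:denis}.

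\begin{lemma}\label{lem:canonical}
Let $\phi/L$ be a Drinfeld module, and let $f=\phi_t$ with $t\in A$ non-constant. For all $y\in L$,
\[\sum_{v\in M_L}\log^+\frac{|y|_v}{\rho_v(f)}\leq\hat{h}_\phi(y).\]
\end{lemma}

\begin{proof}
Call the left side $\ell(y)$. From \eqref{eq:escape} and $|\Delta|_v\,\rho_v(f)^{d-1}\geq 1$ we get $\ell(f(y))\geq d\,\ell(y)$, term by term. Since $\rho_v(f)=1$ for all but finitely many $v$, the function $\ell-h$ is bounded on $L$, and hence so is $\ell-\hat{h}_\phi$. It follows that
\[\ell(y)\leq d^{-k}\ell(f^k(y))=\hat{h}_\phi(y)+O(d^{-k}),\]
and we let $k\to\infty$.
\end{proof}

The second lemma makes precise the statement that the escape radii account for at most half of the height of a polynomial.

\begin{lemma}\label{lem:half}
Let $f\in L[z]$ be $\FF_q$-linear of degree $d\geq 3$. For all $y\in L^*$,
\[h(y^{-1}fy)\leq 2\sum_{v\in M_L}\log\frac{\mu_v(f, y)}{\rho_v(f)}.\]
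\end{lemma}

\begin{proof}
By \eqref{eq:scaling} we may replace $(f, y)$ by $(y^{-1}fy, 1)$, and so assume that $y=1$. Put
\[\mu_v=\mu_v(f, 1)=\max\{1, |a_0|_v, \ldots, |a_R|_v\},\]
so that $h(f)=\sum_v\log\mu_v$. For $0\leq i<R$, the integer $d-q^i$ is at least $d/2>1$, so every exponent in the definition of $\rho_v(f)$ is at most $1/2$. Every base there is at most $\mu_v/|\Delta|_v$, which is at least $1$. Hence $\rho_v(f)^2\leq\mu_v/|\Delta|_v$, or equivalently
\[\log\mu_v+\log|\Delta|_v\leq 2\log\frac{\mu_v}{\rho_v(f)}.\]
Now sum over $v$, and apply the product formula to $\Delta$.
\end{proof}

Both of the results in the introduction are consequences of the following statement about arbitrary tuples of points.

\begin{theorem}\label{th:general}
Let $\phi/L$ have rank $r$, with persistently bad reduction at no more than $s$ places. Let $\Tcal$ be a finite set of elements $t\in A$ with $|t|_\infty^r\geq 3$, and put $n=rs\sum_{t\in\Tcal}\deg(t)$. Then for any $x_0, \ldots, x_n\in L$ there are $\gamma_0, \ldots, \gamma_n\in\FF_q$, not all zero, such that $y=\sum\gamma_kx_k$ either vanishes or satisfies
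\[h(y^{-1}\phi_ty)\leq 2|t|_\infty^r\sum_{k=0}^n\hat{h}_\phi(x_k)\qquad\text{for all }t\in\Tcal.\]
\end{theorem}

\begin{proof}
For $t\in\Tcal$ and $v\in M_L$, let $U_{t, v}\supseteq U^0_{t, v}$ be the spaces of Lemma~\ref{lem:local} for the polynomial $\phi_t$ and the bound
\[C_{t, v}=\max\left\{\rho_v(\phi_t), |\phi_t(x_0)|_v, \ldots, |\phi_t(x_n)|_v\right\}.\]
Every $x_k$ lies in every $U_{t, v}$, so $(\gamma_k)\mapsto\sum\gamma_kx_k$ induces a linear map
\[\FF_q^{n+1}\longrightarrow\prod_{t\in\Tcal}\prod_{v\in M_L}U_{t, v}/U^0_{t, v}.\]
By Lemma~\ref{lem:local}, the factor indexed by $(t, v)$ has dimension at most $r\deg(t)$, and is zero if $\phi$ has potentially good reduction at $v$. The target therefore has dimension at most $n$, and we may choose $(\gamma_k)\neq 0$ in the kernel. Then $y=\sum\gamma_kx_k$ satisfies $\mu_v(\phi_t, y)\leq C_{t, v}$ for all $t$ and $v$. If $y\neq 0$, Lemmas~\ref{lem:half} and~\ref{lem:canonical} give
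\begin{align*}
\tfrac{1}{2}h(y^{-1}\phi_ty)&\leq\sum_{v\in M_L}\log\frac{C_{t, v}}{\rho_v(\phi_t)}
\leq\sum_{k=0}^n\sum_{v\in M_L}\log^+\frac{|\phi_t(x_k)|_v}{\rho_v(\phi_t)}\\
&\leq\sum_{k=0}^n\hat{h}_\phi(\phi_t(x_k))=|t|_\infty^r\sum_{k=0}^n\hat{h}_\phi(x_k).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\Tcal=\{T_1, \ldots, T_m\}$, except that any $T_i$ with $|T_i|_\infty^r=2$ is replaced by the two elements $T_i^2$ and $T_i^2+T_i$. (This can happen only when $q=2$ and $r=1$.) Then $|t|_\infty^r\geq 3$ for all $t\in\Tcal$, and each $T_i$ is in the $\FF_q$-span of $\Tcal$. Put $T=T_1$ and
\[n=rs\sum_{t\in\Tcal}\deg(t),\qquad \epsilon^{-1}=4|T|_\infty^{rn}\sum_{t\in\Tcal}|t|_\infty^r,\]
and let $\mathfrak{a}$ be generated by the product of all non-zero elements of $\FF_q[T]$ of degree at most $n$ in $T$.

Given $x\in\phi(L)$ outside $\phi[\mathfrak{a}]$, apply Theorem~\ref{th:general} to the points $x_k=\phi_{T^k}(x)$, for which
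\[\sum_{k=0}^n\hat{h}_\phi(x_k)=\sum_{k=0}^n|T|_\infty^{rk}\,\hat{h}_\phi(x)\leq 2|T|_\infty^{rn}\,\hat{h}_\phi(x).\]
The resulting point is $y=\phi_a(x)$ with $a=\sum\gamma_kT^k$. Since $\mathfrak{a}\subseteq aA$, we have $y\neq 0$. Let $\psi=y^{-1}\phi y$. The coefficients of each $\psi_{T_i}$ are $\FF_q$-linear combinations of those of the $\psi_t$ with $t\in\Tcal$, and so Lemma~\ref{lem:model} and Theorem~\ref{th:general} give
\[\max\{h(j_\phi), \deg(\Disc_{\phi/L})\}\leq\hnv(\psi)\leq\sum_{t\in\Tcal}h(\psi_t)\leq\epsilon^{-1}\hat{h}_\phi(x).\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:torsion}]
Apply Theorem~\ref{th:general} with $\Tcal=\{T\}$ to any torsion points $x_0, \ldots, x_n\in\phi(L)$. If $y$ were non-zero, then $y^{-1}\phi_Ty$ would have height zero, which is impossible because its linear coefficient $T$ is non-constant. So any $n+1$ torsion points are linearly dependent over $\FF_q$, and $\#\phi^{\mathrm{Tors}}(L)\leq q^n=|T|_\infty^{rs}$.
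\end{proof}

\begin{remark}
The condition $|t|_\infty^r\geq 3$ cannot be dropped from Theorem~\ref{th:general} or Corollary~\ref{cor:torsion}. The Carlitz module $\phi_T(z)=Tz+z^2$ over $\FF_2(T)$, which also needs separate treatment in \cite{ghioca}, has $r=s=1$ and the four torsion points $0$, $1$, $T$, and $T+1$.
\end{remark}


\end{document}
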